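\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\begin{center}
{\Large\it Spectral Index of the MIXMAX Generators\\[2mm] and the Scalar Multiplier $m-1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

The spectral index $l_r$ of a MIXMAX generator is the largest spacing of parallel hyperplanes that cover the points formed from $r$ successive output vectors. Martirosyan, Savvidy and Savvidy computed it for selected values of the parameter $m$, and obtained $l_2$ between $7.6\cdot10^{-10}$ and $1.49\cdot10^{-8}$, and $l_3=4.9\cdot10^{-4}$. We determine its dependence on $m$ for every $r$. When two coordinates of $A(N,0,m)$ are skipped and $N\ge 2r+2$, the index $l_r$ equals the $r$-dimensional spectral index of the scalar congruential generator with multiplier $m-1$, up to factors that depend only on $r$. When $2r$ coordinates are skipped, $l_r$ is at most the scalar index, for every value of the parameter $s$. The optimal order for the modulus $p$ is therefore $p^{-1/r}$, and at least half of all $m$ attain it for all $r$ at once. For $p=2^{61}-1$ we give an explicit $m$ with $l_2<6.59\cdot10^{-10}$ and $l_3<1.36\cdot10^{-6}$ for every $N$. These values are within factors $1.42$ and $6$ of the best possible, and no $m$ of the form $2^n+1$ comes close to both.

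\section{\it Introduction}

The MIXMAX generator \cite{ST,KS,SS} follows the rational trajectories of a hyperbolic automorphism of the $N$-dimensional torus. In integer form its recurrence is
\begin{equation}\label{rec}
\mathbf x_{t+1}=A\,\mathbf x_t \bmod p ,
\end{equation}
and the output is $\mathbf x_t/p$. Here $p$ is a prime, in practice $p=2^{61}-1$. The three-parameter operator of \cite{SS} is
\begin{equation}\label{matrix}
A(N,s,m)=\begin{pmatrix}
1&1&1&1&\dots&1\\
1&2&1&1&\dots&1\\
1&m+2+s&2&1&\dots&1\\
1&2m+2&m+2&2&\dots&1\\
&&\dots&&&\\
1&(N-2)m+2&(N-3)m+2&\dots&m+2&2
\end{pmatrix}.
\end{equation}
We assume throughout that $3\le N<p$. Suppose that the first $k<N$ coordinates of each vector are skipped. The remaining coordinates of $r\ge2$ successive vectors, taken over all seeds, form a lattice. The spectral test \cite{CM,Knuth} measures the largest distance $l_r$ between adjacent parallel hyperplanes covering this lattice. A smaller $l_r$ means better uniformity.

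Without skipping one has $l_2=1/\sqrt3$ \cite{KoS,LWB}. L'Ecuyer, Wambergue and Bourceret \cite{LWB} found further linear relations which survive skipping, and which give $l_2\approx10^{-3}$--$10^{-4}$ for the original generators with $N=8$ and $N=240$. Martirosyan, Savvidy and Savvidy \cite{MSS} then studied the dependence on $m$ by lattice reduction. They recommended the range $2^{24}$--$2^{36}$ and the first three generators of Table \ref{tab}. Later studies \cite{JM,Vigna} examine other properties of these generators. An explicit relation can only show that $l_r$ is large. To our knowledge, no theorem has guaranteed that $l_r$ is small for general $N$ and $r$.

The purpose of this article is to prove such a theorem. The comparison is with the scalar generator $x\mapsto ax \bmod p$, whose spectral index in dimension $r$ is $1/\nu_r(a)$, where
\begin{equation}\label{nu}
\nu_r(a)=\min\Big\{|\mathbf c| \;:\; \mathbf c\in\Z^r\setminus\{0\},\ \sum_{j=0}^{r-1}c_ja^j\equiv0 \pmod p\Big\}.
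\end{equation}

\begin{theorem}\label{main}
Let $r\ge2$ and $\nu_r=\nu_r(m-1)$.
\begin{itemize}
\item[(a)] If $N\ge\max(k,3)+2r-1$, then $l_r\nu_r\ge5^{-r}$ for every $s$.
\item[(b)] If $k\ge2r$ and $p\nmid m$, then $l_r\nu_r\le1$ for every $s$.
\item[(c)] If $k\ge2$ and $s=0$, then $l_r\nu_r\le(4r^3)^r$.
\item[(d)] If $k\le1$ and $r\ge3$, then $l_r\ge(N+9)^{-1/2}$ for all $s$, $m$ and $p$.
\end{itemize}
\end{theorem}

None of the constants in (a)--(c) depends on $N$, $m$ or $p$. Thus {\it the spectral quality of MIXMAX is governed by the quality of $m-1$ as a scalar multiplier}. By (c) and (d), the number of leading coordinates that must be skipped is exactly two for every $r\ge3$.

\begin{corollary}
Under the condition of (a), every $m$ has $l_r\ge5^{-r}r^{-1/2}p^{-1/r}$. For $p>72$ there is a set of at least $p/2$ residues $m$, depending only on $p$, such that for all $N$ and all $r$ one has $l_r<6\,p^{-1/r}$ in case (b) and $l_r<6(4r^3)^r p^{-1/r}$ in case (c).
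\end{corollary}

For the two cases $r=2,3$ considered in \cite{MSS} we obtain sharper constants and explicit parameters.

\begin{theorem}\label{explicit}
Let $p=2^{61}-1$ and $m=2^{31}+\beta-1$, where $\beta$ is an integer with $1000\le\beta\le1800$. Suppose that either $s=0$ and $k\ge r-1$, or $s$ is arbitrary and $k\ge r$. Then for $r=2$ and $r=3$ respectively, and for every $N$,
\begin{equation}
l_2<6.59\cdot10^{-10},\qquad
l_3\le\max\Big(\frac2{\beta^2},\ \frac{\beta}{9\cdot10^8}\Big)\le2\cdot10^{-6}.
\end{equation}
\end{theorem}

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
$N$&$m$&$s$&$l_2$ ($k=1$)&$l_3$ ($k=2$)\\
\midrule
8&$2^{36}+1$&0&$1.49\cdot10^{-8}$&$\ge4.88\cdot10^{-4}$\\
17&$2^{36}+1$&0&$1.49\cdot10^{-8}$&$4.9\cdot10^{-4}$\\
240&$2^{32}+1$&271828282&$7.6\cdot10^{-10}$&$\ge0.079$\\
\midrule
any&$2^{31}+2^{10}$&0&$<6.59\cdot10^{-10}$&$<1.91\cdot10^{-6}$\\
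any&$2^{31}+1216$&0&$<6.59\cdot10^{-10}$&$<1.36\cdot10^{-6}$\\
\midrule
$\ge8$&any&any&$>4.65\cdot10^{-10}$&$>2.3\cdot10^{-7}$\\
\bottomrule
\end{tabular}
\caption{Spectral indices for $p=2^{61}-1$. The first three rows are the generators recommended in \cite{MSS}. Entries without an inequality sign are quoted from there, and all inequalities are proved below. The last row is a limit for the whole family.}
\label{tab}
\end{table}

The second section describes the dual lattice by a recursion. The third section constructs short dual vectors and proves (a) and (d). The fourth section proves (b), and the fifth proves (c) and the Corollary. The sixth section treats two and three vectors and proves Theorem \ref{explicit}. The seventh section discusses what these results do and do not imply in practice.

\section{\it The Dual Lattice}

The dual lattice consists of the arrays $\mathbf y=(y_0,\dots,y_{r-1})$, with $y_t\in\Z^N$ and $y_{t,i}=0$ for $i\le k$, such that
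\begin{equation}
\sum_{t=0}^{r-1}y_t\cdot\mathbf x_t\equiv0\pmod p\qquad\text{for every seed }\mathbf x_0 .
\end{equation}
The index $l_r$ is the reciprocal of the least Euclidean length $|\mathbf y|$ of a nonzero dual vector. It can only decrease when $k$ increases.

Put $a=m-1$, and replace $m$ in (\ref{matrix}) by $X+1$, where $X$ is an indeterminate. Define vectors $V_t\in\Z[X]^N$ by
\begin{equation}\label{adj}
V_r=0,\qquad V_t=y_t+A^{T}V_{t+1}\quad(t=r-1,\dots,0).
\end{equation}
The entries of $V_t$ have degree at most $r-1-t$. Since $V_0=\sum_t(A^T)^ty_t$, {\it the array $\mathbf y$ is a dual vector exactly when every entry of $V_0$ vanishes modulo $p$ at $X=a$}.

For a vector $V$ with $N$ entries we write
\begin{equation}
\sigma=\sum_{j=1}^NV_j,\qquad q_i=\sum_{j>i}(j-i)V_j ,
\end{equation}
so that $q_i=0$ for $i\ge N$. Let $(Df)_i=f_{i-1}-2f_i+f_{i+1}$ be the second difference. Then
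\begin{equation}\label{Dq}
V_i=(Dq)_i\quad(2\le i\le N),\qquad V_1=\sigma-q_1+q_2 .
\end{equation}
Apart from $s$, column $i\ge2$ of $A$ has the entry $1$ in the rows $j<i$, and the entry $1+(j-i)X+(j-i+1)$ in the rows $j\ge i$. Therefore
\begin{equation}\label{col}
(A^TV)_1=\sigma,\qquad (A^TV)_i=\sigma+Xq_i+q_{i-1}+s\,\delta_{i2}V_3\quad(2\le i\le N).
\end{equation}

We use two classical facts from the geometry of numbers \cite{Cassels}. Minkowski's theorem gives $\nu_r\le\sqrt r\,p^{1/r}$. A positive definite quadratic form of determinant $\Delta$ takes a value at most $\gamma_n(\Delta p^2)^{1/n}$ at some nonzero point of any sublattice of index $p$ in $\Z^n$, where $\gamma_2=2/\sqrt3$ and $\gamma_3=2^{1/3}$.

\section{\it Short Dual Vectors}

The second difference of three consecutive rows of (\ref{matrix}) gives the five-term relation used in \cite{LWB,MSS}. We write it as
\begin{equation}\label{five}
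(\Xi x)_{t,i}:=x_{t+1,i-1}-2x_{t+1,i}+x_{t+1,i+1}-x_{t,i+1}\equiv a\,x_{t,i}\pmod p .
\end{equation}
It holds for $5\le i\le N-1$, and for $2\le i\le N-1$ when $s=0$. The operator $\Xi$ does not involve $m$, yet it acts on the output as multiplication by $a$.

Assume the condition of (a), and put $n=N-r+1$. Iterating (\ref{five}) gives $(\Xi^jx)_{0,n}\equiv a^jx_{0,n}$ for $j\le r-1$. These expressions involve only times $t\le r-1$ and coordinates $i\ge N-2r+2>\max(k,3)$. Hence every $\mathbf c$ admitted in (\ref{nu}) gives a dual vector $\mathbf y(\mathbf c)$, namely the array of coefficients of $\sum_jc_j(\Xi^jx)_{0,n}$. It is nonzero, because the last nonzero $c_j$ alone contributes at time $j$. The absolute values of the coefficients of $\Xi^j$ sum to at most $5^j$. So
\[
|\mathbf y(\mathbf c)|\le\sum_j5^j|c_j|\le5^r|\mathbf c| ,
\]
which proves (a).

For $r=3$ the nonzero parts of $y_0$, $y_1$, $y_2$ are
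\[
(c_0,-c_1,c_2),\qquad(c_1,\,-2c_1-2c_2,\,c_1+4c_2,\,-2c_2),\qquad c_2(1,-4,6,-4,1),
\]
and consequently
\begin{equation}\label{form}
|\mathbf y(\mathbf c)|^2=c_0^2+7c_1^2+16c_1c_2+95c_2^2 .
\end{equation}
Setting $c_2=0$ gives the case $r=2$. The form (\ref{form}) has determinant $601$. Thus for $N\ge8$ and $k\le3$ every choice of $s$ and $m$ has $l_3\ge(1202\,p^2)^{-1/6}$.

The difference of the third and second rows of $A$ gives
\begin{equation}\label{edge}
x_{1,3}-x_{1,2}-x_{0,3}\equiv(m+s)\,x_{0,2}.
\end{equation}
Multiplying by $u$ gives a dual vector of squared length $3u^2+v^2$ for any $v\equiv(m+s)u$. Thus $l_2\ge(2p)^{-1/2}$ for $k=1$. These two bounds are the last row of Table \ref{tab}.

The first two rows of $A$ say that $x_{t+1,1}\equiv\sum_jx_{t,j}$ and $x_{t+1,2}\equiv x_{t+1,1}+x_{t,2}$. Eliminating the first coordinate we get
\begin{equation}\label{special}
x_{2,2}-3x_{1,2}+x_{0,2}-\sum_{j=3}^Nx_{1,j}\equiv0 .
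\end{equation}
This relation has length $\sqrt{N+9}$, which proves (d). The existence of an extra relation for $r=3$ was noted in \cite{MSS}.

Now let $p=2^{61}-1$, $N\ge8$ and $k\le3$. For $a=2^{36}$ we have $a^2\equiv2^{11}$, so (\ref{form}) gives $l_3\ge(2^{22}+95)^{-1/2}$, in agreement with the value computed in \cite{MSS}. For $a=2^{32}$ we have $a^2\equiv8$, so $l_3\ge159^{-1/2}>0.079$.

More generally, any power of two satisfies $a\equiv2^{\pm h}$ with $0\le h\le30$, and then $a^2\equiv2^{\mp(61-2h)}$. By (\ref{form}), $l_2^{-2}\le8\cdot4^h$ and $l_3^{-1}\le\sqrt{96}\cdot2^{61-2h}$. Hence
\begin{equation}\label{trade}
l_2^2\,l_3>\frac1{80\,p}\qquad\text{for every }m=2^n+1 .
\end{equation}
{\it For such $m$, the condition $l_2\le7.6\cdot10^{-10}$ forces $l_3>0.009$.}

\section{\it Skipping $2r$ Coordinates}

Here we prove (b). Let $\mathbf y\ne0$ be a dual vector. We put $X=a$ and work in $\F_p$, so that $V_0=V_r=0$. Let $\sigma^t$ and $q^t$ be the quantities $\sigma$ and $q$ of the vector $V_t$.

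We first show that
\begin{equation}\label{vanish}
\sigma^t=0\qquad\text{and}\qquad q^t_i=0\quad(1\le i\le k+1)\qquad\text{for all }t .
\end{equation}
For $3\le i\le k$ the entry $y_{t,i}$ is zero, so (\ref{adj}), (\ref{Dq}) and (\ref{col}) give
\[
(Dq^t)_i=\sigma^{t+1}+aq^{t+1}_i+q^{t+1}_{i-1}.
\]
Starting from $q^r=0$, and using $k<p$, we see that on $2\le i\le k+1$ the sequence $q^t_i$ is a polynomial in $i$ of degree at most $2(r-t)-1$. For $t\ge1$ this degree is at most $2r-3$.

Suppose that the first $k$ entries of $V_t$ vanish, as they do for $t=0$. Then the first $k$ entries of $A^TV_{t+1}$ vanish too. The first entry gives $\sigma^{t+1}=0$. The entries $3,\dots,k$ show that the polynomial $aq^{t+1}_i+q^{t+1}_{i-1}$ has $k-2\ge2r-2$ roots, so it is zero. Its leading coefficient is $m\ne0$ times that of $q^{t+1}_i$. Hence $q^{t+1}_i=0$ for $2\le i\le k+1$, and in particular $V_{t+1,3}=0$. The second entry then gives $q^{t+1}_1=0$, whatever the value of $s$. By (\ref{Dq}) the first $k$ entries of $V_{t+1}$ vanish. This proves (\ref{vanish}) by induction.

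Extend $y_{t,i}$ and $q^t_i$ by zero to all integers $i$. By (\ref{vanish}), the recursion (\ref{adj}) becomes
\begin{equation}\label{bulk}
y_{t,i}\equiv q^t_{i-1}-2q^t_i+q^t_{i+1}-aq^{t+1}_i-q^{t+1}_{i-1}\qquad(0\le t\le r-1,\ i\in\Z),
\end{equation}
with $q^0=q^r=0$. If all $q^t$ vanish, then $\mathbf y\equiv0$ and $|\mathbf y|\ge p\ge\nu_r$.

Otherwise we look at an extreme diagonal of the array. This is the Newton polygon argument familiar from the theory of algebraic $\Z^2$-actions \cite{Schmidt}. Let $n$ be the least value of $t+i$ with $q^t_i\ne0$, and put
\[
\theta_t=q^t_{n-t},\qquad c_t=y_{t,\,n-t-1}.
\]
Only two terms of (\ref{bulk}) survive on this diagonal:
\[
c_t\equiv\theta_t-a\,\theta_{t+1}.
\]
Hence $\sum_tc_ta^t\equiv\theta_0-a^r\theta_r=0$. For the last $t$ with $\theta_t\ne0$ we have $c_t\equiv\theta_t$, so $\mathbf c\ne0$. Thus {\it one diagonal of $\mathbf y$ is itself a nonzero dual vector of the scalar generator}. It follows that $|\mathbf y|\ge|\mathbf c|\ge\nu_r$, which proves (b).

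\section{\it Skipping Two Coordinates}

In this section $s=0$ and $k\ge2$. Relations which involve the sum of all coordinates can now occur, and they must be controlled uniformly in $N$. We first show that no relation holds identically in $m$, and then that a short dual vector would be such a relation.

\begin{lemma}\label{formal}
If $y_{t,1}=y_{t,2}=0$ for all $t$, and $V_0=0$ in $\Z[X]^N$, then $\mathbf y=0$.
\end{lemma}

\begin{proof}
Put $W=\sum_{t\ge1}w^{t-1}V_t$ and $y(w)=\sum_tw^ty_t$, with a new indeterminate $w$. Then (\ref{adj}) reads $y(w)=(w-A^T)W$. In terms of the quantities $\sigma$ and $q$ of $W$, this is
\begin{align}
0&=(w-1)\sigma-w(q_1-q_2),\label{f1}\\
y_i(w)&=w(Dq)_i-\sigma-Xq_i-q_{i-1}\qquad(2\le i\le N).\label{f2}
\end{align}
Suppose that $q_2,\dots,q_{N-1}$ are not all zero, and let $\delta\ge0$ be their largest degree in $X$. For $i=N$, equation (\ref{f2}) is $y_N(w)=(w-1)q_{N-1}-\sigma$, so $\deg_X\sigma\le\delta$. Then (\ref{f1}) gives $\deg_Xq_1\le\delta$. Choose $i\ge2$ with $\deg_Xq_i=\delta$. The term $Xq_i$ in (\ref{f2}) has degree $\delta+1$, and nothing can cancel it. This is a contradiction.

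Hence $q_i=0$ for $i\ge2$. Equation (\ref{f2}) with $i=2$ gives $\sigma=(w-1)q_1$, and (\ref{f1}) becomes $(w^2-3w+1)q_1=0$. So $q_1=\sigma=0$, $W=0$ and $\mathbf y=0$.
\end{proof}

\begin{lemma}\label{small}
Let $\mathbf y$ be a dual vector, $Y=\max|y_{t,i}|$ and $K=(4r^3)^r$. If $KY<\nu_r$, then $V_0=0$ in $\Z[X]^N$.
\end{lemma}

\begin{proof}
Let $\|f\|$ be the sum of the absolute values of the coefficients of a polynomial $f$. An integer combination $f$ of the entries of $V_0$ has degree below $r$ and satisfies $f(a)\equiv0$. By (\ref{nu}),
\begin{equation}\label{principle}
\|f\|\le KY\quad\Longrightarrow\quad f=0 .
\end{equation}

Put $M_t=\sum_i\|V_{t,i}\|$, so that $M_r=0$. From (\ref{adj}) and (\ref{col}),
\begin{equation}\label{right}
\|V_{t,1}\|\le M_{t+1},\qquad\|V_{t,i}\|\le Y+2(N-i+1)M_{t+1}\quad(1\le i\le N).
\end{equation}
Taking second differences in (\ref{col}) removes $\sigma$. With $(Tf)_i=f_{i-1}$ we obtain
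\begin{equation}\label{local}
DV_t=Dy_t+(X+T)V_{t+1}\qquad\text{on }3\le i\le N-1 .
\end{equation}
Iterating this identity gives
\begin{equation}\label{Z}
Z^t:=D^tV_0=\sum_{j<t}(X+T)^jD^{t-j}y_j+(X+T)^tV_t\qquad\text{on }I_t=[t+2,\,N-t].
\end{equation}
The entries of $Z^t$ are integer combinations of the entries of $V_0$. We prove, for $t=r-1,\dots,0$ in turn, that
\begin{equation}\label{claim}
Z^t=0\ \text{ on }I_t\qquad\text{and}\qquad Y+M_t\le(4r^3)^{r-t}Y .
\end{equation}
The second statement is trivially true for $t=r$.

{\it Step 1: $Z^t$ vanishes.} For $t=r-1$ we have $V_t=y_t$. Every entry of $Z^t$ then has norm at most $\sum_{j\le t}2^j4^{t-j}Y\le2\cdot4^tY$, and (\ref{principle}) applies.

Let $t<r-1$. At the last two points of $I_t$, formula (\ref{Z}) involves $V_{t,i}$ only for $N-i+1\le2t+2\le2r$. By (\ref{right}), at these points
\[
\|Z^t_i\|\le2\cdot4^tY+2^t\cdot4rM_{t+1}\le4r\cdot4^t\,(4r^3)^{r-t-1}Y\le KY .
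\]
So $Z^t$ vanishes there. Since $DZ^t=Z^{t+1}=0$ at all interior points of $I_t$, it vanishes on the whole of $I_t$. If $I_t$ has at most two points, the estimate already covers all of them.

{\it Step 2: $V_t$ vanishes away from the two ends.} Let $v_{i,e}$ be the coefficient of $X^e$ in $V_{t,i}$. It is zero for $e>r-1-t$. The first sum in (\ref{Z}) has degree below $t$. So the coefficient of $X^{t+e}$ in $Z^t_i=0$ gives
\[
v_{i,e}+\sum_{j=1}^t\binom tj v_{i-j,\,e+j}=0\qquad(i\in I_t,\ e\ge0).
\]
Downward induction on $e$, starting at $e=r-1-t$, shows that $v_{i,e}=0$ for $r+1-e\le i\le N-t$. In particular
\begin{equation}\label{middle}
V_{t,i}=0\qquad\text{for }r+1\le i\le N-r+1 .
\end{equation}

{\it Step 3: the bound on $M_t$.} Write $M=M_{t+1}$. If $N\le2r$, summing (\ref{right}) gives $M_t\le2r(2r+1)(Y+M)$.

If $N>2r$, only the two ends contribute, by (\ref{middle}). The first entry and the last $r-1$ entries contribute at most $(r-1)Y+(r^2-r+1)M$, by (\ref{right}). For the entries $2,\dots,r$ we start from $V_{t,r+1}=V_{t,r+2}=0$ and use $\|(DV_t)_i\|\le4Y+M$, which follows from (\ref{local}). This gives
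\[
\|V_{t,r+1-n}\|\le\tfrac12n(n+1)(4Y+M)\qquad(1\le n\le r-1),
\]
and these terms sum to at most $r^3(4Y+M)/6$.

In both cases $M_t\le3r^3(Y+M)$, so $Y+M_t\le4r^3(Y+M)$. This completes the proof of (\ref{claim}).

For $t=0$, (\ref{claim}) says that $V_{0,i}=0$ for $i\ge2$. Finally $\|V_{0,1}\|\le M_1\le KY$, so $V_{0,1}=0$ by (\ref{principle}).
\end{proof}

By the two lemmas, every nonzero dual vector has $|\mathbf y|\ge Y\ge\nu_r/K$. This proves (c), and with it Theorem \ref{main}.

The first assertion of the Corollary follows from (a) and Minkowski's bound. For the second we use Korobov's counting argument \cite{Korobov}. Put $R_r=p^{1/r}/6$. There are no nonzero $\mathbf c\in\Z^r$ with $|\mathbf c|\le R_r$ if $R_r<1$. Otherwise, up to sign, there are at most $(3R_r)^r/2=2^{-r-1}p$ of them. Each defines a nonzero polynomial over $\F_p$ with at most $r-1$ roots. The number of residues $a$ with $\nu_r(a)\le R_r$ for some $r\ge2$ is therefore at most
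\[
\sum_{r\ge2}(r-1)\,2^{-r-1}p=\frac p2 .
\]
For $p>72$ the residue $a=-1$, that is $m\equiv0$, is among them, since $\nu_2(-1)=\sqrt2$. Parts (b) and (c) applied to the remaining residues give the Corollary.

\section{\it The Spectral Test for Two and Three Vectors}

For small $r$ better constants come from the right end of the array $\mathbf y$. The natural multiplier there is $b=m+1$. Define
\begin{equation}\label{Phi}
\Phi(e_0,e_1,e_2)=3e_2^2+\tfrac12e_1^2+\tfrac4{15}\big(e_0+\tfrac32e_2\big)^2 .
\end{equation}

\begin{lemma}\label{sharp}
Let $p$ and $m$ be arbitrary. Suppose that either $s=0$ and $k\ge r-1$, or $k\ge r$. Then for $r=2$ and $r=3$ respectively,
\begin{align}
l_2^{-2}&\ge\min\big\{2e_1^2+\tfrac12e_0^2\;:\;e_1b+e_0\equiv0,\ (e_0,e_1)\ne0\big\},\label{b2}\\
l_3^{-2}&\ge\min\Big(\tfrac16\nu_2(b)^2,\ \min\big\{\Phi\;:\;e_2b^2+e_1b+e_0\equiv0,\ e_2\ne0\big\}\Big),\label{b3}
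\end{align}
where the $e_j$ are integers and the congruences are modulo $p$.
\end{lemma}

\begin{proof}
Let $\mathbf y\ne0$ be a dual vector, and set $y_2=0$ if $r=2$. Put $i_0=2$ if $s=0$ and $i_0=3$ otherwise. Then $k\ge i_0-1$ for $r=2$, and $k\ge i_0$ for $r=3$. All sequences below are indexed by $i\ge i_0$ and are zero for $i>N$.

Let $(Sf)_i=f_{i+1}$, $U=(1-S)^{-2}=\sum_{n\ge0}(n+1)S^n$ and $B=X+2$. For $i_0\le i\le N$, formula (\ref{col}) reads $(A^TV)_i=\sigma+(\varphi V)_i$, where
\[
\varphi=(1+XS)U=1+(BS-S^2)U .
\]
Put $\mu=\sum_iy_{2,i}$, and $\tilde y_i=y_{1,i}+\mu$ for $i\le N$. The polynomials $Q_i=V_{0,i}-V_{0,1}$ vanish modulo $p$ at $B=b$. They are given by
\[
Q=y_0+\varphi\tilde y+\varphi^2y_2=E+(BS-S^2)UF+(BS-S^2)^2U^2G ,
\]
where $E=y_0+\tilde y+y_2$, $F=\tilde y+2y_2$ and $G=y_2$. The coefficients of $B^2$, $B$ and $1$ in $Q$ are
\[
S^2U^2G,\qquad SUF-2S^3U^2G,\qquad E-S^2UF+S^4U^2G .
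\]
The operator $U$ preserves the position and the value of the last nonzero entry of a sequence. Reading the three coefficients in order, we see that if $Q_i=0$ for all $i>j$, then
\begin{equation}\label{support}
G_i=0\ \ (i>j+2),\qquad F_i=0\ \ (i>j+1),\qquad E_i=0\ \ (i>j).
\end{equation}
If also $j\ge i_0$, then
\begin{equation}\label{last}
Q_j=e_2B^2+e_1B+e_0,\qquad e_2=G_{j+2},\quad e_1=F_{j+1},\quad e_0=E_j .
\end{equation}

Suppose first that all $Q_i$ vanish, and apply (\ref{support}) with $j=i_0-1$. For $r=2$, the vector $y_1=-y_0$ has a single nonzero entry. This entry equals $V_{0,1}$, so it is a multiple of $p$. Then $|\mathbf y|^2\ge2p^2$, which exceeds the right side of (\ref{b2}). For $r=3$, the coordinate $i_0$ is skipped, so $\mu=E_{i_0}=0$. The sequence $G$ has at most one nonzero entry and has sum $\mu=0$, so $G=0$. Then $y_1=0$ and $y_0=0$, contrary to assumption.

Now let $j$ be the last index with $Q_j\ne0$. The vector $(e_0,e_1,e_2)$ in (\ref{last}) is nonzero and satisfies $e_2b^2+e_1b+e_0\equiv0$. We call $(y_{t,i})_t$ the column $i$ of $\mathbf y$.

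For $r=2$, column $j$ has sum $e_0$ and column $j+1$ equals $(-e_1,e_1)$, with $e_1=0$ if $j=N$. This proves (\ref{b2}).

For $r=3$, (\ref{support}) and (\ref{last}) give the following information on those of the three columns whose index is at most $N$:
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
column&constraint&squared length at least\\
\midrule
$j$&sum $e_0-\mu$&$(e_0-\mu)^2/3$\\
$j+1$&sum $-\mu$, last minus first entry $e_1$&$\mu^2/3+e_1^2/2$\\
$j+2$&equal to $(e_2,\,-2e_2-\mu,\,e_2)$&$2e_2^2+(2e_2+\mu)^2$\\
\bottomrule
\end{tabular}
\end{center}
If $e_2\ne0$, all three columns are present. The minimum over real $\mu$ of the sum of the three bounds is $\Phi$, attained at $\mu=(e_0-6e_2)/5$.

If $e_2=0$ and $j<N$, the first two columns give $|\mathbf y|^2\ge e_1^2/2+e_0^2/6\ge\nu_2(b)^2/6$.

If $j=N$, then $e_1=e_2=0$, and $e_0=\mu+\sum_ty_{t,N}$ is a nonzero multiple of $p$. So $p\le(\sqrt N+\sqrt3)|\mathbf y|\le2\sqrt p\,|\mathbf y|$. Since $\nu_2(b)^2\le2p/\sqrt3$, we get $|\mathbf y|^2\ge p/4\ge\nu_2(b)^2/6$. This proves (\ref{b3}).
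\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We have $b=2^{31}+\beta<2^{31}(1+10^{-6})$.

{\it Two vectors.} Let $e_1b+e_0\equiv0$ with $(e_0,e_1)\ne0$. If $e_1b+e_0=0$, then $|e_0|\ge b$, and $e_0^2/2>p$. Otherwise $|e_1b+e_0|\ge p$, and the Cauchy--Schwarz inequality gives
\[
2e_1^2+\tfrac12e_0^2\ \ge\ \frac{p^2}{b^2/2+2}\ >\ \frac p{1+3\cdot10^{-6}} .
\]
Since $p^{-1/2}<6.586\cdot10^{-10}$, the bound (\ref{b2}) gives $l_2<6.59\cdot10^{-10}$. The same estimate shows that $\nu_2(b)^2>p/3$.

{\it Three vectors.} Put $R=\min(\beta^2/2,\ 9\cdot10^8/\beta)$. Then $R^3\le4.05\cdot10^{17}$, so $R<7.5\cdot10^5$ and $R^2<\nu_2(b)^2/6$. By (\ref{b3}) it remains to exclude a solution of $e_2b^2+e_1b+e_0\equiv0$ with $e_2\ne0$ and $\Phi<R^2$. By (\ref{Phi}), such a solution has
\[
|e_2|<R/\sqrt3,\qquad|e_1|<\sqrt2\,R,\qquad|e_0|<3R .
\]
Since $(b-\beta)^2=2^{62}\equiv2$, the congruence says that $p$ divides
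\[
L=\alpha b+e_0-(\beta^2-2)e_2,\qquad\text{where }\alpha=2\beta e_2+e_1 .
\]
From $\beta R\le9\cdot10^8$ we get $|\alpha|<1.041\cdot10^9$ and $\beta^2|e_2|<10^{12}$. As $b<2.148\cdot10^9$, it follows that $|L|<2.24\cdot10^{18}<p$. Hence $L=0$, and
\[
|\alpha|\,b\le\beta^2|e_2|+|e_0|\le\tfrac\beta2\big(|\alpha|+|e_1|\big)+|e_0|<900\,|\alpha|+6.4\cdot10^8 .
\]
Since $b>2\cdot10^9$, the integer $\alpha$ is zero. Then $e_0=(\beta^2-2)e_2$, and
\[
\Phi\ge\tfrac4{15}\big(\beta^2-\tfrac12\big)^2>\tfrac14\beta^4\ge R^2 ,
\]
a contradiction. Thus $l_3\le1/R$.
\end{proof}

The fourth and fifth rows of Table \ref{tab} are the cases $\beta=1025$ and $\beta=1217$.

\section{\it Practical Implications}

Any $(r-1)(N-k)+1$ consecutive delivered numbers lie within $r$ successive vectors. So the upper bounds on $l_r$ hold for every window of that length, whatever its offset. On such a window, the average over all seeds integrates exactly every trigonometric polynomial whose frequencies have length below $1/l_r$.

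For $N=17$, with the same skipping as in \cite{MSS}, the choice $m=2^{31}+1216$ reduces $l_2$ by a factor of more than $22$ and $l_3$ by a factor of more than $350$. For $N=240$ it reduces $l_2$ slightly and $l_3$ by a factor of more than $5\cdot10^4$. By (\ref{trade}) no $m=2^n+1$ can do this. The value $m=2^{31}+2^{10}$ is nearly as good, and multiplication by it modulo $2^{61}-1$ takes two cyclic shifts and one addition. Multipliers of this shape were proposed for scalar generators by Wu \cite{Wu}; see \cite{LS} for their weaknesses in that setting.

For larger $r$, part (b) allows one to take $m-1$ from any table of good scalar multipliers modulo $p$. It costs $2r$ coordinates per vector, which is a small loss when $N=240$. The constant in (c) is crude. It fixes the order of $l_r$, but for $p=2^{61}-1$ and $r\ge3$ the useful numerical bounds are those of (b) and Theorem \ref{explicit}. By (a), increasing $N$ cannot improve the order $p^{-1/r}$ at fixed $r$ and $k$.

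A reduction to a scalar generator is also known for the subtract-with-borrow generators \cite{TLC}. There the sequences themselves are essentially the same, and the scalar modulus is very large. Here only the spectral indices are compared, and the modulus is $p$ itself.

These results concern the spectral test alone. We have not determined the periods for the new values of $m$, and we have run no empirical tests. Before use, a pair $(s,m)$ must be checked against the maximal period criterion of \cite{KS}. Theorem \ref{explicit} leaves room for that search: it covers $801$ values of $m$ with $s=0$, and every $s$ if one more coordinate is skipped. For $s=0$ and $N\ge4$ the new operators are hyperbolic, as shown in the Appendix. The generators remain linear over $\F_p$, so the modular rank and linear complexity tests of \cite{Vigna} will still detect them.

\section{\it Appendix. Hyperbolicity of the New Operators}

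Let $s=0$, $m\ge12$ and $N\ge4$. Subtracting the first row of $A$ from the others shows that $\det A=1$. Suppose that $A\mathbf x=w\mathbf x$ with $|w|=1$. The relations (\ref{edge}), (\ref{five}) and (\ref{special}) are identities over the integers, so they give
\[
(w+m)x_2=(w-1)x_3,\qquad(2w+a)x_i=wx_{i-1}+(w-1)x_{i+1}\quad(3\le i\le N-1),
\]
\[
(w^2-3w+1)x_2=w\sum_{j\ge3}x_j .
\]
The first equation gives $|x_2|\le|x_3|/4$. If $|x_{i-1}|\le|x_i|/4$, the second gives $(a-\frac94)|x_i|\le2|x_{i+1}|$, and hence $|x_i|\le|x_{i+1}|/4$ because $a\ge11$. The third now gives
\[
|x_N|\le\sum_{j=3}^{N-1}|x_j|+5|x_2|\le\Big(\frac13+\frac5{16}\Big)|x_N| .
\]
So $x_2=\dots=x_N=0$. The first two rows of $A$ give $wx_1=(w-1)x_2=0$. Thus $A$ has no eigenvalue on the unit circle, and it defines an Anosov automorphism.

\end{document}
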